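\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Csp}{CSP}
\DeclareMathOperator{\Pol}{Pol}
\newcommand{\bA}{\mathfrak A}
\newcommand{\bB}{\mathfrak B}
\newcommand{\bG}{\mathfrak G}
\newcommand{\bH}{\mathfrak H}
\newcommand{\bS}{\mathfrak S}
\newcommand{\bU}{\mathfrak U}
\newcommand{\bV}{\mathfrak V}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Proj}{\mathscr P}
\numberwithin{equation}{section}

\title[Equation systems in abelian groups and semilattices]{A Short Proof of the Dichotomy for Equation Systems in $\omega$-categorical Abelian Groups and Semilattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

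\begin{abstract}
Bodirsky and Quinn-Gregson proved that satisfiability of term equalities and inequalities in an $\omega$-categorical abelian group or semilattice $\bA$ is in P or NP-hard, and that the hard cases are those in which $\Pol(\bA,\neq)$ has a uniformly continuous minor-preserving map to the projections. We give a short elementary proof of this theorem, including its description of the tractable algebras. A hard group $\bG$ has a finite subgroup $nG$ with at least three elements, which encodes graph colouring. A hard semilattice defines a chain, which encodes Boolean satisfiability. In the remaining cases, explicit polymorphisms exclude all minor-preserving maps to the projections. The proof needs neither the Barto--Pinsker theorem nor the theory of cores, and the complexity dichotomy for semilattices turns out to hold without $\omega$-categoricity.
\end{abstract}

\maketitle

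\section{Introduction}
Systems of linear equations over $\Z_3$ are easy to solve, but once inequalities $x\neq y$ are allowed they can express 3-colourability. Over an infinite-dimensional vector space over $\Z_3$ the problem is easy again, because each inequality can be satisfied in a coordinate of its own. In general, for an algebra $\bA$ with a finite signature, $\Csp(\bA,\neq)$ denotes the problem of deciding whether finitely many given conditions $s=t$ and $s\neq t$, for terms $s$ and $t$, have a common solution in $\bA$.

If $\bA$ is finite, this problem is in P or NP-complete by the theorem of Bulatov~\cite{Bulatov} and Zhuk~\cite{Zhuk}. Bodirsky and Quinn-Gregson~\cite{BQG} studied the case that $\bA$ is $\omega$-categorical. They observed that the problem may be undecidable even for groups, and they classified its complexity for abelian groups and for semilattices.

\subsection{Results}
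We give a new proof of their classification. The terminology is explained in Section~\ref{sect:ua}.

\begin{theorem}[Bodirsky and Quinn-Gregson]\label{thm:main}
Let $\bA$ be an $\omega$-categorical abelian group or an $\omega$-categorical semilattice. If $\Pol(\bA,\neq)$ has a uniformly continuous minor-preserving map to the clone $\Proj$ of projections, then $\Csp(\bA,\neq)$ is NP-hard. Otherwise, $\Csp(\bA,\neq)$ is in P.
\end{theorem}

We also prove the more detailed statements of~\cite{BQG}: the lists of tractable algebras and, for groups, membership in NP and the characterisation by pseudo-Siggers polymorphisms (Theorems~\ref{thm:groups} and~\ref{thm:semilattices}).

The argument in~\cite{BQG} obtains a pseudo-Siggers polymorphism from the theorem of Barto and Pinsker~\cite{BP} and then extracts the structure of $\bA$ from it. We look for the source of hardness in the algebra itself.
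\begin{itemize}
\item For a group $\bG$ there is an $m$ such that $mG$ is finite and $\bG\cong\bG\oplus\Z_m^{(\omega)}$. If $|mG|\geq 3$, then inequalities on $mG$ express graph colouring. The values $|mG|=1$ and $|mG|=2$ give the two tractable families.
\item For a semilattice, either all finite Boolean semilattices embed or there is a largest one that does. In the second case each of its copies defines a chain. In a chain, a meet is the least element only if one of its arguments is, and this expresses a clause.
\end{itemize}

\subsection{Related work}
To our knowledge, \cite{BQG} contains the only earlier proof of Theorem~\ref{thm:main}. Besides the Barto--Pinsker theorem, it relies on model-complete cores, the general hardness criterion of~\cite{BOP}, a bi-embeddability theorem for abelian $p$-groups, orbit-growth results for $\omega$-stable structures combined with~\cite{BKOPP}, and results on reducts of $(\mathbb Q;<)$. None of these is used below, and no result of~\cite{BQG} is assumed. Our outside tools are textbook model theory and complexity theory, Pr\"ufer's theorem on groups of finite exponent, and the description of the colourings of powers of a finite clique. All of them are also used in~\cite{BQG}.

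Several ideas are taken from earlier work. The two polynomial-time algorithms are those of~\cite{BQG}, presented in terms of linear equations and Horn clauses. Witnessing the pseudo-Siggers identity by a permutation of coordinates, and the hardness of chains, also come from there. Building height-one identities from injective operations is a technique of~\cite{BKOPP}; see also~\cite{GJKMP}. Reading off a distinguished coordinate from a polymorphism is a standard method for promise problems; see~\cite{LZ} for equations over finite monoids. The way we recognise a Boolean subsemilattice is familiar from the theory of breadth~\cite{Ditor}.

Numbered references to~\cite{BQG} are to its arXiv version. One auxiliary statement of that version is incorrect (Remark~\ref{rem:error}), and Proposition~\ref{prop:s-identities} replaces it.

\subsection{Outline}
Sections~\ref{sect:ua} and~\ref{sect:algebras} collect definitions and standard facts. Abelian groups are classified in Section~\ref{sect:groups} and semilattices in Section~\ref{sect:semilattices}; these two sections are independent. Section~\ref{sect:conclusion} concludes.

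\section{The Universal-Algebraic Approach}\label{sect:ua}
We write $[k]$ for $\{1,\dots,k\}$. A \emph{polymorphism} of $(\bA,\neq)$ is a homomorphism $f\colon\bA^k\to\bA$, $k\geq1$, such that $f(x)\neq f(y)$ whenever $x_i\neq y_i$ for all $i\in[k]$. The set of polymorphisms is $\Pol(\bA,\neq)$. Its unary members are the self-embeddings of $\bA$. A polymorphism $s$ is \emph{pseudo-Siggers} if there are self-embeddings $e_1,e_2$ such that for all $x,y,z\in A$
\begin{equation}\label{eq:ps}
e_1\big(s(x,y,x,z,y,z)\big)=e_2\big(s(y,x,z,x,z,y)\big).
\end{equation}

Let $\Proj$ be the clone of projections on a two-element set, and identify each projection with the index of the argument that it returns. Then a \emph{minor-preserving map} $\xi\colon\Pol(\bA,\neq)\to\Proj$ assigns to each $k$-ary polymorphism $f$ an index $\xi(f)\in[k]$ so that, for all $\sigma\colon[k]\to[l]$,
\[
g(x_1,\dots,x_l)=f(x_{\sigma(1)},\dots,x_{\sigma(k)})\quad\text{implies}\quad\xi(g)=\sigma(\xi(f)).
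\]
It is \emph{uniformly continuous} if there is a finite $F\subseteq A$ such that $\xi(f)$ depends only on the restriction of $f$ to $F$.

We need the following classical description of the colourings of powers of a clique.

\begin{theorem}[\cite{GL}]\label{thm:clique}
Let $D$ be a finite set with $|D|\geq3$. Every operation $f\colon D^k\to D$ that preserves $\neq$ has the form $f(x)=\beta(x_i)$ for some $i\in[k]$ and some permutation $\beta$ of $D$.
\end{theorem}

From complexity theory we use that SAT and $k$-colourability for $k\geq3$ are NP-hard, that Horn-SAT is in P~\cite{Papadimitriou}, and that linear systems over a fixed $\Z_k$ are solvable in polynomial time~\cite{GR}.

\section{Algebras}\label{sect:algebras}
An algebra $\bA$ is \emph{$\omega$-categorical} if it is countable (possibly finite) and isomorphic to every countable model of its first-order theory. Then for each $n$ the sizes of its $n$-generated subalgebras have a finite bound~\cite{Hodges}. In particular, an $\omega$-categorical group has finite exponent. Two algebras are \emph{bi-embeddable} if each embeds into the other; in this case the same systems of equalities and inequalities are solvable in both. The next lemma is standard.

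\begin{lemma}\label{lem:embed}
Let $\bA$ be $\omega$-categorical and let $\bB$ be countable. If all finitely generated subalgebras of $\bB$ embed into $\bA$, then so does $\bB$.
\end{lemma}
\begin{proof}
By compactness, the theory of $\bA$ together with the diagram of $\bB$ has a countable model. This model contains a copy of $\bB$ and is isomorphic to $\bA$.
\end{proof}

Model companions are needed only to state the results in the form given in~\cite{BQG}. An $\omega$-categorical algebra $\bA$ has, up to isomorphism, exactly one countable model-complete algebra with the same universal theory. It is called the \emph{model companion} of $\bA$ and is again $\omega$-categorical~\cite{Saracino}. By Lemma~\ref{lem:embed} it is bi-embeddable with $\bA$. (Its expansion by $\neq$ is therefore the model-complete core of $(\bA,\neq)$.)

\section{Groups}\label{sect:groups}
Throughout this section $\bG$ is an $\omega$-categorical abelian group, written additively. Put $nG:=\{nx\mid x\in G\}$, and let $\Z_m^{(\omega)}$ be the direct sum of countably many copies of $\Z_m$.

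\subsection{The decomposition}
Pr\"ufer's theorem~\cite[Theorem~6]{Kaplansky} says that an abelian group of finite exponent is a direct sum of cyclic groups. Fix such a decomposition of $\bG$ in which all summands have prime power order. Only finitely many orders occur. Let $m$ be the least common multiple of those that occur infinitely often, with $m=1$ if there are none, and put $\bV:=\Z_m^{(\omega)}$.

\begin{lemma}\label{lem:decomp}
The subgroup $mG$ is finite and $\bG\cong\bG\oplus\bV$. If $|mG|=1$, then $\bG$ is bi-embeddable with $\bV$. If $|mG|=2$, then $\bG$ is bi-embeddable with $\bV\oplus\Z_{2m}$.
\end{lemma}
\begin{proof}
Multiplication by $m$ annihilates all but finitely many summands, so $mG$ is finite. The group $\Z_m$ is the sum of the groups $\Z_q$ for the maximal prime powers $q$ dividing $m$, and each such $q$ occurs infinitely often in $\bG$. Hence adding $\bV$ to $\bG$ changes no multiplicity.

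If $|mG|=1$, every summand embeds into $\Z_m$, so $\bG\hookrightarrow\bV\hookrightarrow\bG$. If $|mG|=2$, then $2mG=\{0\}$ and $m$ annihilates all summands but one, so $\bG\hookrightarrow\bV\oplus\Z_{2m}$. As $\bG$ contains $\Z_m$, its exponent is exactly $2m$. So it has an element of order $2m$, and $\bV\oplus\Z_{2m}\hookrightarrow\bV\oplus\bG\cong\bG$.
\end{proof}

\subsection{NP-hard abelian groups}

\begin{proposition}\label{prop:g-hard}
Suppose that $3\leq|nG|<\infty$ for some $n\geq1$. Then $\Csp(\bG,\neq)$ is NP-complete, $\Pol(\bG,\neq)$ has a uniformly continuous minor-preserving map to $\Proj$, and $(\bG,\neq)$ has no pseudo-Siggers polymorphism.
\end{proposition}
\begin{proof}
Let $D:=nG$. A graph is $|D|$-colourable if and only if the inequalities $nx_u\neq nx_v$, one for each edge $uv$, have a solution in $\bG$. This proves NP-hardness.

For membership in NP, take a solution of an instance with $d$ inequalities. For each inequality choose a cyclic summand in which the two sides differ. Projecting onto the chosen summands gives a solution in a sum of at most $d$ of them. The orders of these summands and the projected solution form a certificate of polynomial size. It can be checked using the fixed finite table of the multiplicities of the summands of $\bG$.

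Every polymorphism $f$ preserves $D$, since $f(nx_1,\dots,nx_k)=nf(x_1,\dots,x_k)$. By Theorem~\ref{thm:clique}, its restriction to $D$ is $\beta(x_i)$ for a permutation $\beta$ and a unique index $i$. The map $f\mapsto i$ is minor-preserving and depends only on the restriction to $D$. Finally, the two tuples in~\eqref{eq:ps} have different variables in each position. So~\eqref{eq:ps} would give $e_1(\beta(u))=e_2(\beta(v))$ for all $u,v\in D$, although $e_1\circ\beta$ is injective.
\end{proof}

\subsection{Polynomial-time tractable abelian groups}

\begin{proposition}\label{prop:g-alg}
If $|mG|\leq2$, then $\Csp(\bG,\neq)$ is in P.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:decomp} it suffices to treat $\bV$ and $\bV\oplus\Z_{2m}$. An instance consists of a homogeneous linear system $\Phi$ and inequalities $t_j\neq0$ for linear forms $t_j$. Call $t_j$ \emph{forced} if it vanishes on all solutions of $\Phi$ in $\Z_m$. This is decided by trying to solve $\Phi\cup\{t_j=c\}$ for each non-zero $c\in\Z_m$.

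For each unforced form choose a solution of $\Phi$ in $\Z_m$ on which it does not vanish. Placing these in separate coordinates gives a solution $v$ of $\Phi$ in $\bV$ on which no unforced form vanishes. Forced forms vanish on all solutions in $\bV$. So the instance is satisfiable in $\bV$ if and only if no form is forced.

On solutions of $\Phi$ in $\Z_{2m}$, a forced form takes only the values $0$ and $m$, as reduction modulo $m$ shows. Hence the second component of a solution of the instance in $\bV\oplus\Z_{2m}$ solves the linear system $\Phi\cup\{t_j=m\mid t_j\text{ forced}\}$ over $\Z_{2m}$. Conversely, if $w$ solves this system, then $(v,w)$ solves the instance.
\end{proof}

\begin{proposition}\label{prop:g-identities}
If $|mG|\leq2$, then $(\bG,\neq)$ has a pseudo-Siggers polymorphism, and $\Pol(\bG,\neq)$ has no minor-preserving map to $\Proj$.
\end{proposition}
\begin{proof}
The quotient $\bG/mG$ is a countable sum of cyclic groups whose orders divide $m$. So there is a homomorphism $x\mapsto\bar x$ from $\bG$ to $\bV$ with kernel $mG$. A homomorphism $\bG^k\to\bG$ preserves $\neq$ exactly if it does not vanish on any tuple whose entries are all non-zero. We verify this condition by the following claim.

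\medskip\noindent
{\bf Claim.} Let $\ell$ be an integer linear form whose coefficients sum to $1$. If $x_1,\dots,x_k\in G$ are non-zero and $\bar x_1=\dots=\bar x_k$, then $\ell(x_1,\dots,x_k)\neq0$.

Indeed, the image of $\ell(x_1,\dots,x_k)$ in $\bV$ is $\bar x_1$, so we may assume that $\bar x_1=0$. Then all $x_i$ equal the only non-zero element of $mG$, and $\ell(x_1,\dots,x_k)=x_1\neq0$.

\medskip
By Lemma~\ref{lem:decomp} there is an isomorphism $\gamma\colon\bG\oplus\bV^6\to\bG$. The operation
\[
s(x_1,\dots,x_6):=\gamma(x_4+x_5-x_2,\ \bar x_1,\dots,\bar x_6)
\]
is a polymorphism by the claim, and
\begin{align*}
s(x,y,x,z,y,z)&=\gamma(z,\ \bar x,\bar y,\ \bar x,\bar z,\ \bar y,\bar z),\\
s(y,x,z,x,z,y)&=\gamma(z,\ \bar y,\bar x,\ \bar z,\bar x,\ \bar z,\bar y).
\end{align*}
Swapping the six copies of $\bV$ in pairs induces, via $\gamma$, an automorphism of $\bG$ that takes the first value to the second. So $s$ is pseudo-Siggers.

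Now suppose that $\xi\colon\Pol(\bG,\neq)\to\Proj$ is minor-preserving. Choose an isomorphism $\delta\colon\bG\oplus\bV^2\to\bG$ and consider the polymorphisms
\[
f_1(x,y):=\delta(x,\ \bar x-\bar y,\ 0),\qquad f_2(x,y):=\delta(x,\ 0,\ \bar x-\bar y).
\]
Let $g_i(x,y)$ be $f_i(x,y)$ or $f_i(y,x)$, chosen so that $\xi(g_i)=1$. In both cases $g_i(z,z)=\delta(z,0,0)$. Define
\[
t(x,y,z):=g_1(x,z)+g_2(y,z)-\delta(z,0,0)=\delta\big(\ell(x,y,z),\ \pm(\bar x-\bar z),\ \pm(\bar y-\bar z)\big),
\]
where $\ell$ is one of $x+y-z$, $x$, $y$, $z$. By the claim, $t$ is a polymorphism. But $t(x,z,z)=g_1(x,z)$ forces $\xi(t)=1$, whereas $t(z,y,z)=g_2(y,z)$ forces $\xi(t)=2$.
\end{proof}

\subsection{The classification}
The next theorem contains Theorems~5.16 and~5.17 and Proposition~5.18 of~\cite{BQG}.

\begin{theorem}\label{thm:groups}
Let $\bG$ be an $\omega$-categorical abelian group with model companion $\bH$. The following are equivalent.
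\begin{enumerate}
\item There is no $n\geq1$ with $3\leq|nG|<\infty$.
\item $\bG$ is bi-embeddable with $\Z_r^{(\omega)}$ or with $\Z_r^{(\omega)}\oplus\Z_{2r}$ for some $r\geq1$.
\item $(\bG,\neq)$ has a pseudo-Siggers polymorphism.
\item $(\bH,\neq)$ has a pseudo-Siggers polymorphism.
\item $\Pol(\bG,\neq)$ has no uniformly continuous minor-preserving map to $\Proj$.
\item $\Pol(\bG,\neq)$ has no minor-preserving map to $\Proj$.
\end{enumerate}
If these conditions hold, then $\Csp(\bG,\neq)$ is in P. Otherwise it is NP-complete.
\end{theorem}
\begin{proof}
If (1) holds, then $|mG|\leq2$, so Lemma~\ref{lem:decomp} and Propositions~\ref{prop:g-alg} and~\ref{prop:g-identities} give (2), (3), (5), (6), and membership in P. If (1) fails, then by Proposition~\ref{prop:g-hard} so do (3), (5), and (6), and the problem is NP-complete.

The cardinalities $|nG|$ are invariant under bi-embeddability. For the groups in (2) they are at most $2$ if $r$ divides $n$, and infinite otherwise. So (2) implies (1). By the same invariance, $\bG$ satisfies (1) if and only if $\bH$ does. Hence the equivalence of (1) and (3), applied to $\bH$, shows that (1) and (4) are equivalent.
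\end{proof}

\section{Semilattices}\label{sect:semilattices}
We order a semilattice $\bS=(S;\wedge)$ by setting $x\leq y$ if $x\wedge y=x$. Homomorphisms are monotone for this order. Let $\bS_n$ be the semilattice of all subsets of $[n]$ under intersection; it is isomorphic to $(\{0,1\};\wedge)^n$. Call $\bS$ \emph{universal} if every $\bS_n$ embeds into it. Then all finite semilattices embed into $\bS$, since $x\mapsto\{y\mid y\leq x\}$ embeds an $n$-element semilattice into $\bS_n$.

The Fra\"{\i}ss\'e limit $\bU$ of the finite semilattices (see~\cite{DKT}) is homogeneous and $\omega$-categorical, and hence model-complete. Two semilattices have the same universal theory exactly if the same finite semilattices embed into them. So an $\omega$-categorical semilattice is universal if and only if its model companion is isomorphic to $\bU$.

The following contains Theorem~6.5 of~\cite{BQG}, where the one-element semilattice is tacitly excluded.

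\begin{theorem}\label{thm:semilattices}
Let $\bS$ be any semilattice with at least two elements.
\begin{enumerate}
\item If $\bS$ is not universal, then $\Csp(\bS,\neq)$ is NP-hard and $\Pol(\bS,\neq)$ has a uniformly continuous minor-preserving map to $\Proj$.
\item If $\bS$ is universal, then $\Csp(\bS,\neq)$ is in P. If $\bS$ is also $\omega$-categorical, then its model companion is $\bU$ and $\Pol(\bS,\neq)$ has no minor-preserving map to $\Proj$.
\end{enumerate}
\end{theorem}

Part (2) follows from the next two propositions, and part (1) from Propositions~\ref{prop:s-hard} and~\ref{prop:s-map}.

\subsection{Polynomial-time tractable semilattices}

\begin{proposition}\label{prop:s-alg}
If $\bS$ is universal, then $\Csp(\bS,\neq)$ is in P.
\end{proposition}
\begin{proof}
After introducing variables for subterms, an instance consists of a set $\Phi$ of equations of the form $x\wedge y=z$ and of inequalities $x_j\neq y_j$ for $j\in[d]$. It is satisfiable in $\bS$ if and only if each of the systems $\Phi\cup\{x_j\neq y_j\}$ is satisfiable in $(\{0,1\};\wedge)$. For one direction, note that if $a\not\leq b$ in $\bS$, then the indicator function of $\{x\mid x\geq a\}$ is a homomorphism to $(\{0,1\};\wedge)$ that separates $a$ from $b$. For the other, $d$ Boolean solutions combine to a solution in $\bS_d\hookrightarrow\bS$.

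Over $\{0,1\}$ the equations in $\Phi$ are conjunctions of Horn clauses. Trying $(x_j,y_j)=(0,1)$ and $(1,0)$ for each $j$ leaves $2d$ instances of Horn-SAT.
\end{proof}

\begin{proposition}\label{prop:s-identities}
If $\bS$ is universal and $\omega$-categorical, then $\Pol(\bS,\neq)$ has no minor-preserving map to $\Proj$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:embed} there is an embedding $e\colon\bS^2\hookrightarrow\bS$. The operations
\[
f(x,y,z):=e(x,\ y\wedge z),\qquad g(x,y,z):=e(y\wedge z,\ x)
\]
are polymorphisms of $(\bS,\neq)$, since their values determine $x$. Both are symmetric in $y$ and $z$, so a minor-preserving map $\xi$ would satisfy $\xi(f)=\xi(g)=1$. This is incompatible with the identity $f(x,y,y)=g(y,x,x)$.
\end{proof}

\subsection{NP-hard semilattices}
In this subsection $\bS$ has at least two elements and is not universal. Then there is a largest $n\geq1$ such that $\bS_n$ embeds into $\bS$. For an embedding $h\colon\bS_n\hookrightarrow\bS$ put
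\[
0_h:=h(\emptyset),\qquad 1_h:=h(\{n\}),\qquad T_h:=\{x\wedge1_h\mid x\in S,\ x\geq h([n-1])\}.
\]
Taking $x=h([n-1])$ and $x=h([n])$ shows that $T_h$ contains $0_h$ and $1_h$, and that $0_h$ is its least element.

\begin{lemma}\label{lem:chain}
For every embedding $h\colon\bS_n\hookrightarrow\bS$, the set $T_h$ is a chain.
\end{lemma}
\begin{proof}
Suppose that $x,y\geq h([n-1])$ and that $x\wedge1_h$ and $y\wedge1_h$ are incomparable. Define $n+1$ pairs by
\begin{align*}
(a_i,c_i)&:=\big(h(\{i\}),\ h([n]\setminus\{i\})\big)\quad\text{for }i<n,\\
(a_n,c_n)&:=(x\wedge1_h,\ y),\\
(a_{n+1},c_{n+1})&:=(y\wedge1_h,\ x).
\end{align*}
Then $a_i\leq c_j$ if and only if $i\neq j$. For $i,j<n$ this holds because $h$ is an embedding. For $i<n\leq j$ we have $a_i\leq h([n-1])\leq c_j$, and for $j<n\leq i$ we have $a_i\leq1_h\leq c_j$. Clearly $a_n\leq c_{n+1}$ and $a_{n+1}\leq c_n$. Finally, $a_n\leq c_n$ or $a_{n+1}\leq c_{n+1}$ would make $x\wedge1_h$ and $y\wedge1_h$ comparable.

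The map
\[
g(J):=h([n])\wedge\bigwedge_{j\in[n+1]\setminus J}c_j
\]
is a homomorphism from $\bS_{n+1}$ to $\bS$. All $a_i$ lie below $h([n])$, so $a_i\leq g(J)$ if and only if $i\in J$. Thus $g$ is injective, contrary to the choice of $n$.
\end{proof}

\begin{proposition}\label{prop:s-hard}
$\Csp(\bS,\neq)$ is NP-hard.
\end{proposition}
\begin{proof}
We reduce from SAT, assuming that no clause is empty. Take variables $u_J$ for $J\subseteq[n]$, with the constraints $u_J\wedge u_K=u_{J\cap K}$ and $u_J\neq u_K$ for $J\neq K$. These say that $h\colon J\mapsto u_J$ is an embedding. For each literal $\lambda$ take a variable $x_\lambda$ with the constraint $x_\lambda\wedge u_{[n-1]}=u_{[n-1]}$, so that the term $t_\lambda:=x_\lambda\wedge u_{\{n\}}$ ranges over $T_h$. Add
\[
t_p\neq t_{\neg p}\ \text{ for each Boolean variable }p,\qquad\bigwedge_{\lambda\in C}t_\lambda=u_\emptyset\ \text{ for each clause }C.
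\]
Given a satisfying truth assignment, choose any embedding $h$ and arrange that $t_\lambda=0_h$ for true literals and $t_\lambda=1_h$ for false ones. This solves the system. Conversely, in any solution the set of literals $\lambda$ with $t_\lambda=0_h$ contains no complementary pair, and it meets every clause because $T_h$ is a chain. So the formula is satisfiable.
\end{proof}

\begin{proposition}\label{prop:s-map}
$\Pol(\bS,\neq)$ has a uniformly continuous minor-preserving map to $\Proj$.
\end{proposition}
\begin{proof}
Fix an embedding $h\colon\bS_n\hookrightarrow\bS$ and write $0,1$ for $0_h,1_h$. Let $f$ be a $k$-ary polymorphism. Then $h'(J):=f(h(J),\dots,h(J))$ is again an embedding. Since $f$ is monotone and commutes with $\wedge$, it maps $T_h^k$ into the chain $T_{h'}$.

Let $d_i\in\{0,1\}^k$ be the tuple whose only $0$ is in position $i$. The meet of $f(d_1),\dots,f(d_k)$ is $f(0,\dots,0)$. These elements lie in a chain, so $f(d_i)=f(0,\dots,0)$ for some $i$. The tuple whose only $1$ is in position $i$ differs from $d_i$ everywhere, so its value is strictly larger than $f(0,\dots,0)$. By monotonicity, for all $x\in\{0,1\}^k$,
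\begin{equation}\label{eq:select}
f(x)=f(0,\dots,0)\quad\Longleftrightarrow\quad x_i=0.
\end{equation}
This property determines $i$, and we put $\xi(f):=i$. It involves only the restriction of $f$ to $\{0,1\}$, so $\xi$ is uniformly continuous. If $f$ satisfies~\eqref{eq:select} with index $i$, then $f(x_{\sigma(1)},\dots,x_{\sigma(k)})$ satisfies it with index $\sigma(i)$. So $\xi$ is minor-preserving.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For abelian groups apply Theorem~\ref{thm:groups}, and for semilattices with at least two elements apply Theorem~\ref{thm:semilattices}. For the one-element semilattice the problem is trivially in P, and there is no minor-preserving map to $\Proj$ because the only binary operation is symmetric.
\end{proof}

\begin{remark}\label{rem:error}
This remark is not needed for the proof. In place of Proposition~\ref{prop:s-identities}, Proposition~6.6 of~\cite{BQG} asserts that $(\bU,\neq)$ has a 4-ary polymorphism $f$ and ternary polymorphisms $g_1,\dots,g_4$ with the following property: on each of $(y,x,x)$, $(x,y,x)$, $(x,x,y)$, the operation $g_i$ agrees with $f$ applied to that triple with $x$ inserted in position $i$. Such polymorphisms do not exist.

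To see this, take a copy of $\bS_3$ in $\bU$ with bottom $0$, top $1$, and atoms $a_2,a_3,a_4$. For $x$ in this copy, let $f_i(x)$ be the value of $f$ on the tuple with $x$ in position $i$ and $1$ elsewhere. For $\{i,j,k\}=\{2,3,4\}$ we have
\[
f_j(x)\wedge f_k(x)=g_i(1,x,1)\wedge g_i(1,1,x)=g_i(1,x,x)=f(1,x,x,x)\leq f_i(x).
\]
Let $w:=g_1(a_2,a_3,a_4)=f_2(a_2)\wedge f_3(a_3)\wedge f_4(a_4)$. If $c$ is the complement of $a_i$, then $w\leq f_j(c)\wedge f_k(c)\leq f_i(c)$, and so $w\leq f_i(a_i\wedge c)=f_i(0)$. This holds for $i=2,3,4$, whence $w=g_1(0,0,0)$. Thus $g_1$ does not preserve $\neq$.
\end{remark}

\section{Conclusion and Future Work}\label{sect:conclusion}
In both classes, one definable set accounts for NP-hardness and for the minor-preserving map: a finite subgroup in the first class and a chain in the second. The proof also shows that for these algebras the existence of any minor-preserving map to $\Proj$ implies the existence of a uniformly continuous one. Two questions are not addressed by our arguments.
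\begin{itemize}
\item Does $\Csp(\bA,\neq)$ have a dichotomy for $\omega$-categorical commutative monoids? This class contains the $\omega$-categorical abelian groups and the $\omega$-categorical semilattices with a greatest element.
\item Bodirsky and Quinn-Gregson ask for a dichotomy for $\omega$-categorical lattices. If some $\bS_n$ does not embed into the meet-semilattice of a non-trivial lattice, then Proposition~\ref{prop:s-hard} gives NP-hardness. Is the problem also NP-hard for the remaining $\omega$-categorical lattices?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BKOPP}
L.~Barto, M.~Kompatscher, M.~Ol\v{s}\'ak, T.~Van~Pham, and M.~Pinsker.
Equations in oligomorphic clones and the constraint satisfaction problem for $\omega$-categorical structures.
\emph{J. Math. Log.}, 19(2), 2019.

\bibitem{BOP}
L.~Barto, J.~Opr\v{s}al, and M.~Pinsker.
The wonderland of reflections.
\emph{Israel J. Math.}, 223:363--398, 2018.

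\bibitem{BP}
L.~Barto and M.~Pinsker.
Topology is irrelevant (in a dichotomy conjecture for infinite domain constraint satisfaction problems).
\emph{SIAM J. Comput.}, 49(2):365--393, 2020.

\bibitem{BQG}
M.~Bodirsky and T.~Quinn-Gregson.
Solving equation systems in $\omega$-categorical algebras.
arXiv:1912.09815, 2019.

\bibitem{Bulatov}
A.~A. Bulatov.
A dichotomy theorem for nonuniform CSPs.
In \emph{Proc. FOCS 2017}, pages 319--330.

\bibitem{Ditor}
S.~Z. Ditor.
Cardinality questions concerning semilattices of finite breadth.
\emph{Discrete Math.}, 48:47--59, 1984.

\bibitem{DKT}
M.~Droste, D.~Kuske, and J.~K. Truss.
On homogeneous semilattices and their automorphism groups.
\emph{Order}, 16:31--56, 1999.

\bibitem{GJKMP}
P.~Gillibert, J.~Jonu\v{s}as, M.~Kompatscher, A.~Mottet, and M.~Pinsker.
When symmetries are not enough: a hierarchy of hard constraint satisfaction problems.
arXiv:2002.07054, 2020.

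\bibitem{GR}
M.~Goldmann and A.~Russell.
The complexity of solving equations over finite groups.
\emph{Inform. and Comput.}, 178:253--262, 2002.

\bibitem{GL}
D.~Greenwell and L.~Lov\'asz.
Applications of product colouring.
\emph{Acta Math. Acad. Sci. Hungar.}, 25:335--340, 1974.

\bibitem{Hodges}
W.~Hodges.
\emph{Model Theory}.
Cambridge University Press, 1993.

\bibitem{Kaplansky}
I.~Kaplansky.
\emph{Infinite Abelian Groups}.
University of Michigan Press, 1954.

\bibitem{LZ}
A.~Larrauri and S.~\v{Z}ivn\'y.
Solving promise equations over monoids and groups.
arXiv:2402.08434, 2024.

\bibitem{Papadimitriou}
C.~H. Papadimitriou.
\emph{Computational Complexity}.
Addison-Wesley, 1994.

\bibitem{Saracino}
D.~Saracino.
Model companions for $\aleph_0$-categorical theories.
\emph{Proc. Amer. Math. Soc.}, 39:591--598, 1973.

\bibitem{Zhuk}
D.~Zhuk.
A proof of the CSP dichotomy conjecture.
\emph{J. ACM}, 67(5), 2020.

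\end{thebibliography}

\end{document}
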